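# Pebbling Against Rewinding: The Cost of Generalized Selective Decryption

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized selective decryption (GSD) is a game in which an adversary adaptively requests encryptions of keys under other keys, corrupts some keys, and tries to distinguish an unexposed key from a random string. Panjwani [Pan07] introduced the game and proved that IND-CPA security implies GSD security with loss $O(n(2n)^d)$ when the $n$ keys form an acyclic graph of depth $d$. Whether a polynomial loss is possible for all acyclic graphs has remained open. The known superpolynomial lower bounds do not apply to reductions that rewind the adversary.

Our main result is that Panjwani's bound is essentially optimal among all black-box reductions. For every constant $d$, the optimal loss is $n^{d+1}$ up to a polylogarithmic factor. It is $n^{\Theta(d)}$ for $d\le n^{1/2-\gamma}$, for any fixed $\gamma>0$, and it is $2^{\Omega(\sqrt n)}$ when the depth is unrestricted.

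We also give a counterexample in the standard model. Assuming indistinguishability obfuscation and learning with errors, there is an IND-CCA secure scheme with public parameters against which a polynomial-time GSD adversary recovers the challenge key. Both results rest on a potential function for the reversible pebble game.

## 1 Introduction

Protocols for multicast encryption and group messaging distribute keys by encrypting them under other keys. An execution is described by a directed graph, in which a vertex $u$ stands for a key $k_u$ and an edge $(u,v)$ for a published encryption of $k_v$ under $k_u$. An adversary who corrupts $u$ learns every key reachable from $u$. If the graph is acyclic, one expects the key at any other sink to remain secret. This follows from a hybrid argument when the graph and the corruptions are fixed in advance. The GSD problem asks whether it remains true when the adversary chooses them after seeing ciphertexts.

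Panjwani [Pan07] gave a reduction from IND-CPA security with loss $O(n(2n)^d)$ for $n$ keys and depth $d$. Fuchsbauer, Jafargholi and Pietrzak [FJP15] obtained loss $n^{O(\log n)}$ for trees. Jafargholi et al. [JKK+17] recast such reductions in terms of an edge version of Bennett's reversible pebble game [Ben89]. A pebble on an edge marks a ciphertext whose plaintext has been replaced by an unrelated string. IND-CPA security permits placing or removing a pebble on $(u,v)$ once all edges entering $u$ are pebbled.

Kamath, Klein, Pietrzak and Walter [KKPW21] used pebbling to prove lower bounds. For GSD they proved a loss of $n^{\Omega(\log n)}$ for reductions that do not rewind, and $2^{\Omega(\sqrt n)}$ for the narrower class of oblivious reductions. Their bound against arbitrary black-box reductions concerns a different game, proxy re-encryption. The restriction matters. Hofheinz, Kastner and Klein [HKK23] used rewinding to obtain polynomial reductions for the Logical Key Hierarchy, the protocol that motivated GSD, and for the GGM constrained pseudorandom function. The latter circumvents a lower bound of [KKPW21]. To our knowledge, nothing so far excluded a polynomial reduction for GSD on all acyclic graphs.

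**Our Results:** We show that every black-box reduction for GSD, rewinding or not, has loss
$$\Omega\left(\max\left\{\frac{n^{d+1}}{(c\,d^3\ln^2 n)^d},\ \left(\frac n{d^2}\right)^{d/5}\right\}\right)$$
for $1\le d\le\sqrt n/c$, where $c$ is an absolute constant (Theorem 15). Thus Panjwani's exponent $d+1$ is exact for every constant $d$, and polynomial loss is possible if and only if the depth is bounded. This result is unconditional and holds for the original symmetric-key game with a single challenge.

We then turn to actual schemes. From indistinguishability obfuscation (iO) and learning with errors (LWE), we construct an IND-CCA secure scheme that is broken in the GSD game (Theorem 18). All keys of this scheme share one set of public parameters.

**Techniques and Related Separations:** As in [KKPW21], our adversary decrypts the ciphertexts it receives and reads off a pebbling configuration. A rewinding reduction can retry until the few pebbles it holds go undetected, so we bound the progress it can make in one move. The adversary builds its graph in layers and inspects each layer by cut-and-choose. A reduction can pass the inspections only with a configuration that is sparse in every layer. We define a potential that falls from 1 to 0 during any pebbling of the challenge, but changes by an amount exponentially small in $d$ in a move between sparse configurations. The adversary decides its output by comparing this potential with a random threshold.

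Standard security is known not to imply security under selective opening [BDWY12, HRW16, HW24]. The attacks on the indistinguishability version [HRW16, HW24] use correlated plaintexts, whereas the keys encrypted in GSD are independent. From these two works we take the plan of placing the attacker's test in an obfuscated program and deriving its random choices from a correlation-intractable hash function. We use the somewhere-statistical form of such functions, as Holmgren and Waters [HW24] do, and the punctured programs of Sahai and Waters [SW14].

## 2 Preliminaries

An encryption scheme $\Pi=(\mathsf{Enc},\mathsf{Dec})$ has uniform keys in $\{0,1\}^\lambda$ and encrypts $\lambda$-bit messages. In the IND-CPA game, a key $k^*$ and a bit $b$ are chosen at random, and a *left-or-right oracle* answers each query $(x_0,x_1)$ with $\mathsf{Enc}_{k^*}(x_b)$. In every game, the *advantage* of a player who outputs a guess $b'$ is $|2\Pr[b'=b]-1|$.

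**Definition 1 (Generalized Selective Decryption [Pan07]).** The challenger chooses a bit $b$ and an independent key $k_v$ for each of $n$ vertices $v$. The adversary adaptively makes the following queries.

1. $\mathsf{encrypt}(u,v)$ returns $\mathsf{Enc}_{k_u}(k_v)$ and adds the edge $(u,v)$ to the *key graph*.
2. $\mathsf{corrupt}(u)$ returns $k_u$.
3. $\mathsf{challenge}(v)$, asked once, returns $k_v$ if $b=1$ and a uniform string if $b=0$.

The key graph must be acyclic. The challenged vertex must be a sink that is neither corrupted nor reachable from a corrupted vertex. An *$(n,d)$-adversary* obeys these rules and creates no path with more than $d$ edges.

If the scheme has public parameters, they are sampled once and given to the adversary. In a public-key scheme, $k_u$ is a secret key and $\mathsf{Enc}_{k_u}$ uses the corresponding public key.

**Definition 2 (Black-box Reduction).** A *reduction* $R$ is a computationally unbounded oracle algorithm that plays the IND-CPA game. It has oracle access to $\mathsf{Enc}$, to $\mathsf{Dec}$, and to a deterministic, possibly inefficient, GSD adversary $\mathcal A$. In a *session*, $R$ starts a new copy of $\mathcal A$, answers its queries with arbitrary strings of the proper lengths, and receives its output. Sessions may be interleaved or abandoned. A *$(Q,N)$-reduction* starts at most $Q\ge1$ sessions and makes at most $N$ oracle calls in total, counting left-or-right queries and messages to $\mathcal A$.

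Let $\varepsilon$ be the advantage that $R$ guarantees over all schemes $\Pi$ and all $(n,d)$-adversaries with advantage at least $1/2$ against $\Pi$. The *loss* of $R$ is $Q/\varepsilon$.

A reduction rewinds $\mathcal A$ by starting a new session and replaying earlier answers. Panjwani's reduction runs the adversary once.

**Definition 3 (Reversible Edge Pebbling [Ben89, JKK+17]).** A *configuration* on a DAG is a set $P$ of edges, said to be *pebbled*. A move selects a vertex $u$ all of whose incoming edges are pebbled, and places or removes pebbles on edges leaving $u$.

Section 4 uses the following consequence of the spectral bounds for random regular graphs.

**Theorem 4 ([BFSU99, TY19]).** *There are constants $C\ge1$ and $m_0$ such that, for every even $m\ge m_0$ and every $3\le\Delta\le m/2$, some simple $\Delta$-regular graph on $m$ vertices has an adjacency matrix $M$ with $\|M-\frac{\Delta}{m}J\|\le C\sqrt\Delta$. Here $J$ is the all-ones matrix and $\|\cdot\|$ is the spectral norm.*

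The remaining tools are needed only in Section 5, where security is against polynomial-size circuits. An *indistinguishability obfuscator* preserves the function computed by a circuit, and maps equivalent circuits of equal size to indistinguishable distributions. A *puncturable pseudorandom function* $\Phi_K$ has, for each input $\nu$, a key $K\{\nu\}$ that evaluates $\Phi_K$ at all other inputs and leaves $\Phi_K(\nu)$ pseudorandom. One-way functions, and hence LWE, give pseudorandom generators and puncturable pseudorandom functions. Together with iO they give perfectly correct IND-CCA public-key encryption (see [SW14]).

**Theorem 5 ([PS19]; see [HW24] for this range of parameters).** *Assume LWE. Fix $\gamma>0$, let $\ell=\lceil\lambda^\gamma\rceil$, and fix an input length and a circuit size, both polynomial in $\lambda$. There are an efficient keyed hash function $h_{hk}$ with $\ell$-bit outputs and efficient key generators $\mathsf{HGen}$, $\mathsf{HGen}^*$ such that, for every sequence of circuits $f$ with these input, output and size parameters:*

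1. *the outputs of $\mathsf{HGen}(1^\lambda)$ and $\mathsf{HGen}^*(1^\lambda,f)$ are indistinguishable;*
2. *except with negligible probability over $hk\leftarrow\mathsf{HGen}^*(1^\lambda,f)$, we have $h_{hk}(x)\ne f(x)$ for every $x$.*

## 3 Pebbling under Inspection

In this section, we define the potential and the procedure by which our adversaries build their graphs. We then bound how much the potential can depend on the ciphertexts under one unknown key (Lemma 10).

A *tower* is a DAG with layers $V_0,\dots,V_d$, where $d\ge1$, in which every vertex of $V_r$ with $r\ge1$ has exactly $\Delta$ parents, all in $V_{r-1}$. Let
$$g(x)=\min\{1,\max\{0,3x-1\}\}.$$
This function is nondecreasing and 3-Lipschitz. It equals 0 for $x\le1/3$ and 1 for $x\ge2/3$.

**Definition 6 (Potential).** Let $P$ be a configuration on a tower. Put $\Lambda_P(v)=1$ for $v\in V_0$. For all other $v$, put
$$\Lambda_P(v)=g\Bigg(\frac1\Delta\sum_{\substack{u\text{ parent of }v\\ (u,v)\notin P}}\Lambda_P(u)\Bigg).$$
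A vertex $v$ is *weak* for $P$ if $\Lambda_P(v)<1$. For $v\in V_d$, let $W_P(v)$ be the maximum, over $u\in V_0$, of the number of paths from $u$ to $v$ on which every vertex except $u$ is weak.

We have $\Lambda_\emptyset(v)=1$ for all $v$. If $v\notin V_0$ and all edges entering $v$ are in $P$, then $\Lambda_P(v)=0$.

**Lemma 7.** *Let $P'\supseteq P$ be obtained from $P$ by one move. Then for every $v\in V_d$,*
$$0\le\Lambda_P(v)-\Lambda_{P'}(v)\le(3/\Delta)^d\,W_{P'}(v).$$

**Proof.** Let the move select $u$, and put $e(v)=\Lambda_P(v)-\Lambda_{P'}(v)$. Since $g$ is nondecreasing, induction on the layers gives $e\ge0$.

If $u\notin V_0$, then $\Lambda_P(u)=0$. The edges leaving $u$ contribute 0 whether or not they are pebbled, so $e$ vanishes everywhere.

Suppose that $u\in V_0$. In $V_1$, we have $e(v)\le3/\Delta$ if $v$ is a child of $u$, and $e(v)=0$ otherwise. A vertex $v$ in a later layer has the same pebbled incoming edges in $P$ and $P'$, so
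$$e(v)\le\frac3\Delta\sum_{v'\text{ parent of }v}e(v').$$
Moreover, $e(v)=0$ if $v$ is not weak for $P'$, because both potentials then equal 1. Unrolling the recurrence gives a contribution of at most $(3/\Delta)^d$ for each path from $u$ to $v$ through weak vertices. ∎

**Definition 8 (Inspection Pattern).** An inspection pattern consists of finite sets $X$, $Y$ and $\Omega$, together with a *block* $B_y\subseteq X$ of size $\Delta$ for each $y\in Y$. For each *seed* $\omega\in\Omega$ it specifies a set $Z_\omega\subseteq X$ and an injection $\sigma_\omega:X\to Y$ such that $B_{\sigma_\omega(x)}\cap Z_\omega=\emptyset$ for all $x$.

Seeds $\omega_1,\dots,\omega_d$ determine a tower with $V_0=\{0\}\times X$ and $V_r=\{r\}\times Y$. Its *kept* vertices are
$$w_0(x)=(0,x),\qquad w_r(x)=(r,\sigma_{\omega_r}(x))\qquad(x\in X).$$
The parents of $(r,y)$ are the vertices $w_{r-1}(x)$ with $x\in B_y$. In particular, the edges entering $V_r$ do not depend on $\omega_r$.

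In both of our schemes, a ciphertext under $k$ is a pair consisting of a string $\mathsf{name}(k)$ and a *body*. The plaintext is a function $\mathsf{read}(\nu,\text{body})$ of the name $\nu$ and the body, although this function is hard to compute. A GSD adversary builds a tower as follows, using one extra vertex $z$ that is not part of the tower. It first asks $\mathsf{encrypt}(v,z)$ for every $v\in V_0$ and records the name $\nu(v)$ in the answer. *Round $r$*, for $r=1,\dots,d$, has three steps.

1. Ask $\mathsf{encrypt}(u,v)$ for every edge $(u,v)$ entering $V_r$, and record the body.
2. Ask $\mathsf{encrypt}(v,z)$ for every $v\in V_r$, and record the name $\nu(v)$.
3. Choose $\omega_r$ and corrupt $w_{r-1}(x)$ for every $x\in Z_{\omega_r}$. We call these vertices *opened*.

By Definition 8, the parents of a kept vertex are kept and are never opened. Hence *no proper ancestor of a kept vertex is opened*.

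A *transcript* $T$ consists of the seeds, a name for each vertex of the tower, a body for each edge of the tower, and a claimed key for each opened vertex. These strings need not come from an honest challenger. The *plaintext* of an edge $(u,v)$ is the result of applying $\mathsf{read}(\nu(u),\cdot)$ to its body.

**Definition 9 (Configurations of a Transcript).** Fix a transcript $T$ and a name $\nu^*$.

1. $P$ is the set of edges $(u,v)$ whose plaintext is not a key with name $\nu(v)$.
2. $P^*$ is the union of $P$ and the set of edges whose tail is named $\nu^*$.
3. $D_r$ is the set of $x\in X$ such that $w_{r-1}(x)$ is the tail of an edge in $P^*$.
4. $T$ is *$P$-consistent* if the names of the vertices are distinct, the claimed key of each opened vertex $u$ has name $\nu(u)$, and no opened vertex is the tail of an edge in $P$. We define *$P^*$-consistent* in the same way.
5. $T$ *exposes* $\nu^*$ if a key with name $\nu^*$ occurs as a claimed key, or as the plaintext of an edge whose tail is not named $\nu^*$.

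The configuration $P^*$ can be computed without using $\mathsf{read}(\nu^*,\cdot)$. The set $D_r$ is determined before $\omega_r$ is chosen. From now on, *weak* means weak for $P^*$.

**Lemma 10.** *Suppose that $T$ does not expose $\nu^*$. Then $T$ is $P$-consistent if and only if it is $P^*$-consistent. If it is consistent, then for every $v\in V_d$,*
$$0\le\Lambda_P(v)-\Lambda_{P^*}(v)\le(3/\Delta)^d\,W_{P^*}(v).$$

**Proof.** If a vertex named $\nu^*$ is opened, its claimed key has the wrong name, and both notions of consistency fail. Otherwise $P$ and $P^*$ agree on the edges leaving opened vertices, and the two notions coincide.

In a consistent transcript, at most one vertex $u$ is named $\nu^*$. If there is none, then $P^*=P$. If there is one, its parents have other names. Since $T$ does not expose $\nu^*$, every edge entering $u$ is in $P$. Thus $P^*$ is obtained from $P$ by one move, and Lemma 7 applies. ∎

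## 4 A Tight Lower Bound for Black-box Reductions

In this section, we prove the main theorem. We first build an inspection pattern from an expander. We then define a random scheme and a random adversary, and show that the adversary can almost always be simulated without decrypting anything under the IND-CPA key.

Let $m\ge m_0$ be even, let $144C^2\le\Delta\le m/24$, and put
$$a=12C^2m/\Delta,\qquad t=\lfloor m/(2\Delta)\rfloor.$$
Then $1\le a\le m/12$ and $t\ge m/(3\Delta)$. Take the graph of Theorem 4 on a set $X$ of size $m$. Let $Y=X\times\{1,2\}$, and let $B_{(x,i)}$ be the neighborhood of $x$. A seed is a tuple $\omega\in X^t$, and $Z_\omega$ is the set of its entries. Each point lies in $2\Delta$ blocks, so at least $2m-2\Delta t\ge m$ of the $2m$ blocks avoid $Z_\omega$. Let $\sigma_\omega$ enumerate the first $m$ of them.

**Lemma 11.** *If $|D_r|\le m/12$ for all $r$, then every layer has at most $a$ weak vertices, and every $v\in V_d$ satisfies*
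$$(3/\Delta)^d\,W_{P^*}(v)\le\delta,\qquad\text{where}\quad\delta=(3/\Delta)^d\min\big\{a^{d-1},(3C\sqrt\Delta)^d\big\}.$$

**Proof.** No vertex of $V_0$ is weak. Suppose that $V_{r-1}$ has at most $a$ weak vertices, and let
$$S=D_r\cup\{x:w_{r-1}(x)\text{ is weak}\}.$$
Then $|S|\le m/6$. If $(r,y)$ is weak, where $y=(x,i)$, then $|B_y\cap S|>\Delta/3$. In that case the entry of $(M-\frac\Delta mJ)\mathbf 1_S$ at $x$ exceeds $\Delta/6$. This vector has squared norm at most $C^2\Delta m/6$, so there are at most $6C^2m/\Delta=a/2$ such $x$. Hence $V_r$ has at most $a$ weak vertices. The bound $W_{P^*}(v)\le a^{d-1}$ follows.

For the other bound, fix $u\in V_0$. Let $M_r$ be the adjacency matrix whose rows are the weak vertices of $V_r$ and whose columns are the weak vertices of $V_{r-1}$. For $r=1$, use the single column $u$. Columns of vertices that are not kept are zero. After deleting them, split the rows according to $i\in\{1,2\}$. Each part is a submatrix of $M$ with at most $a$ rows and at most $a$ columns, so its norm is at most
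$$a\Delta/m+C\sqrt\Delta=12C^2+C\sqrt\Delta\le2C\sqrt\Delta.$$
Thus $\|M_r\|\le2\sqrt2\,C\sqrt\Delta\le3C\sqrt\Delta$. The number of paths from $u$ to $v$ through weak vertices is zero or an entry of $M_d\cdots M_1$, so it is at most $(3C\sqrt\Delta)^d$. ∎

**The scheme.** Let $\pi$ be a uniformly random permutation of $\{0,1\}^\lambda$, and let $F:\{0,1\}^\lambda\times\{0,1\}^\lambda\to\{0,1\}^\lambda$ be a uniformly random function. With a uniform nonce $\rho$, define
$$\mathsf{Enc}_k(x;\rho)=\big(\pi(k),\ \rho,\ F(\pi(k),\rho)\oplus x\big).$$
Decryption under $k$ checks that the first component is $\pi(k)$ and removes the pad $F(\pi(k),\rho)$. Here $\mathsf{name}=\pi$ and $\mathsf{read}(\nu,(\rho,x'))=F(\nu,\rho)\oplus x'$.

**The adversary.** Let $n\ge(2d+1)m+1$. The adversary $\mathcal A$ obtains the names of $V_0$ and plays rounds $1,\dots,d-1$ with uniform seeds. It plays round $d$ in the following modified form, which selects the challenge at random and keeps the depth equal to $d$.

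- **(a)** Ask for the edges entering $V_d$.
- **(b)** Choose $v^*\in V_d$ and $\theta\in[0,1)$ uniformly and independently. Let $B^*$ be the block of $v^*$. Corrupt every $v\in V_d\setminus\{v^*\}$, receive $\kappa_v$, and put $\nu(v)=\pi(\kappa_v)$.
- **(c)** Choose $\omega_d$ uniformly, and open $w_{d-1}(x)$ for every $x\in Z_{\omega_d}\setminus B^*$.
- **(d)** Challenge $v^*$, receive $\kappa_{v^*}$, and put $\nu(v^*)=\pi(\kappa_{v^*})$. Output 1 if the transcript is $P$-consistent and $\Lambda_P(v^*)>\theta$. Otherwise output 0.

Every random choice is read from a table $\tau$, which has an independent entry for each possible list of answers received so far. Once $\pi$, $F$ and $\tau$ are fixed, $\mathcal A$ is deterministic.

**Lemma 12.** *For every $\pi$, $F$ and $\tau$, $\mathcal A$ is an $(n,d)$-adversary with advantage at least $1-n^22^{-\lambda}$.*

**Proof.** The key graph is the tower together with edges from $V_0,\dots,V_{d-1}$ to $z$. It is acyclic of depth $d$, and all vertices of $V_d$ are sinks. The parents of $v^*$ are kept and, by step (c), unopened. Hence no ancestor of $v^*$ is corrupted.

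If $b=1$, then $P=\emptyset$, and the output is 1 unless two keys coincide. If $b=0$, then all edges entering $v^*$ are pebbled and the output is 0, unless the random string equals $k_{v^*}$. The two exceptions have total probability at most $n^22^{-\lambda}$. ∎

Fix a $(Q,N)$-reduction $R$. Let $k^*$ be its IND-CPA key and put $\nu^*=\pi(k^*)$. The *blind adversary* $\mathcal A^*$ is $\mathcal A$ with $P^*$ in place of $P$ in step (d). It never evaluates $F(\nu^*,\cdot)$. It evaluates $\pi$ on every key it receives and, in step (d), on the plaintext of every edge whose tail is not named $\nu^*$.

The *blind experiment* is the IND-CPA game played by $R$ with $\mathcal A^*$ in place of $\mathcal A$. Let $E_1$ be the event that $\pi$ is evaluated at $k^*$, either by $\mathcal A^*$ or in a call of $R$ to $\mathsf{Enc}$ or $\mathsf{Dec}$.

**Lemma 13.** *In the blind experiment, $\Pr[E_1]=O(N2^{-\lambda})$. The expectation, over $\pi$, $F$ and $\tau$, of the advantage of $R$ is $O(N2^{-\lambda/2})$.*

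**Proof.** We may choose $\nu^*$ uniformly and put $k^*=\pi^{-1}(\nu^*)$. The left-or-right oracle needs only $\nu^*$ and $F$. The experiment therefore accesses $\pi$ through $O(N)$ forward evaluations, and these hit $\pi^{-1}(\nu^*)$ with probability $O(N2^{-\lambda})$.

Let $\phi=2\Pr[b'=b\mid\pi,F,\tau]-1$. Run the experiment twice, independently except that $\pi$, $F$ and $\tau$ are shared. Let $\xi_i=1$ if the guess in run $i$ is correct, and $\xi_i=-1$ otherwise. Then $\mathbb E[\phi^2]=\mathbb E[\xi_1\xi_2]$.

Now let the left-or-right oracle of the second run use fresh uniform pads. Its answers become independent of its bit, so $\mathbb E[\xi_1\xi_2]=0$. The original and modified processes can be coupled to agree unless one of two events occurs. Either this oracle picks a nonce that has already been used in one of the runs, or $E_1$ occurs in the second run. The first event has probability $O(N^22^{-\lambda})$, and the second has probability $O(N2^{-\lambda})$ by the argument above. Hence $\mathbb E[\phi^2]=O(N^22^{-\lambda})$, and the Cauchy–Schwarz inequality bounds $\mathbb E|\phi|$. ∎

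**Lemma 14.** *The probability that, in some session of the blind experiment, $\mathcal A$ would respond differently from $\mathcal A^*$ is at most*
$$\Pr[E_1]+Q\left(d\,e^{-m/(72\Delta)}+\frac{3a\delta}{2m}\right).$$

**Proof.** Fix all randomness except $\tau$, and draw each entry of $\tau$ when it is first needed. A session draws at most $d$ new seeds and at most one new pair $(v^*,\theta)$. We define two bad events, each tested at the moment of a draw.

Put $D'_r=D_r$ for $r<d$, and $D'_d=D_d\setminus B^*$. The set $D'_d$ does not depend on $\kappa_{v^*}$, so each $D'_r$ is determined before $\omega_r$ is drawn. Let $E_2$ be the event that, at some draw of a seed,
$$|D'_r|>m/24\quad\text{and}\quad Z_{\omega_r}\cap D'_r=\emptyset.$$
For one draw this has probability at most $(1-1/24)^t\le e^{-m/(72\Delta)}$.

When $(v^*,\theta)$ is drawn, the edges entering $V_d$ and the values of $\Lambda_{P^*}$ on $V_{d-1}$ are already determined. For $v\in V_d$ and a string $\kappa$, let $S(v,\kappa)$ be the set of parents $u$ of $v$ such that $\nu(u)\ne\nu^*$ and $(u,v)$ has plaintext $\kappa$. Put
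$$s(v,\kappa)=\frac1\Delta\sum_{u\in S(v,\kappa)}\Lambda_{P^*}(u).$$
Since $\pi$ is injective, $\Lambda_{P^*}(v)=g(s(v,\kappa_v))$ however the session continues. Let $U$ be the set of $v\in V_d$ with $s(v,\kappa)<2/3$ for every $\kappa$. Call $\kappa$ *popular* for $v$ if $|S(v,\kappa)|>\Delta/4$. A vertex has at most three popular strings.

Let $E_3$ be the event that, at some draw of $(v^*,\theta)$, we have $|U|\le a$, $v^*\in U$, and
$$g(s(v^*,\kappa))\le\theta<g(s(v^*,\kappa))+\delta$$
for a string $\kappa$ that is popular for $v^*$. For one draw this has probability at most $\frac a{2m}\cdot3\delta$.

Suppose that none of $E_1,E_2,E_3$ occurs. The two adversaries ask the same queries, so it suffices to compare their outputs on a complete transcript $T$. Since $E_1$ does not occur, $T$ does not expose $\nu^*$. By Lemma 10, either both adversaries find $T$ inconsistent and output 0, or both find it consistent.

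In the second case, $Z_{\omega_r}\cap D'_r=\emptyset$ for all $r$. Since $E_2$ does not occur, $|D_r|\le m/24+\Delta\le m/12$. Every vertex of $U$ is weak, so Lemma 11 gives $|U|\le a$. If the outputs differ, Lemmas 10 and 11 give
$$\Lambda_{P^*}(v^*)\le\theta<\Lambda_P(v^*)\le\Lambda_{P^*}(v^*)+\delta.$$
Write $\kappa=\kappa_{v^*}$. Since $\Lambda_P(v^*)>0$, more than $\Delta/3$ of the edges entering $v^*$ have plaintext $\kappa$. At most one of them has a tail named $\nu^*$, and $\Delta/3-1\ge\Delta/4$, so $\kappa$ is popular. Fewer than $2\Delta/3$ edges remain, so $s(v^*,\kappa')<2/3$ for every $\kappa'\ne\kappa$. Finally, $s(v^*,\kappa)<2/3$ because $\Lambda_{P^*}(v^*)\le\theta<1$. Hence $v^*\in U$ and $E_3$ occurs, a contradiction. ∎

**Theorem 15.** *There is a constant $c>1$ such that the following holds. Let $1\le d\le\sqrt n/c$ and*
$$L=\max\left\{\frac{n^{d+1}}{(c\,d^3\ln^2n)^d},\ \left(\frac n{d^2}\right)^{d/5}\right\}.$$
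*For every $\lambda$ and every $(Q,N)$-reduction $R$, there are a scheme $\Pi$ and an $(n,d)$-adversary with advantage at least $1-n^22^{-\lambda}$ for which the IND-CPA advantage of $R$ is*
$$O\big(Q/L+N2^{-\lambda/2}\big).$$
*The implied constant is absolute.*

**Proof.** The real and blind experiments proceed identically until the two adversaries respond differently. By Lemmas 13 and 14, the expected advantage of $R$ with $\mathcal A$ is $O(Q\eta+N2^{-\lambda/2})$, where
$$\eta=\min\left\{\frac1m\left(\frac{36C^2m}{\Delta^2}\right)^d,\ \left(\frac{9C}{\sqrt\Delta}\right)^d\right\}+d\,e^{-m/(72\Delta)}.$$
Some choice of $\pi$, $F$ and $\tau$ attains this bound, and Lemma 12 holds for every choice. It remains to select $m$ and $\Delta$ so that $\eta\le2/L$.

Let $m$ be the largest even integer with $(2d+1)m+1\le n$. Both $n$ and $n/d$ are at least $c^2$, so for large $c$ we have $m\ge n/(4d)\ge m_0$.

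Suppose that the second term of $L$ is the larger. Put $x=n/d^2\ge c^2$ and $\Delta=\lfloor\sqrt x\rfloor$. Then $m/\Delta\ge d\sqrt x/4$, so $144C^2\le\Delta\le m/24$ for large $c$. Also $9C/\sqrt\Delta\le x^{-1/5}$ and
$$d\,e^{-m/(72\Delta)}\le\big(e^{1-\sqrt x/288}\big)^d\le x^{-d/5}.$$
Thus $\eta\le2/L$.

Suppose that the first term is the larger. It then exceeds 1, which forces $d\le n^{1/3}$. Put $\Delta=\lfloor m/(216\,d\ln n)\rfloor$. This is at least $\lfloor n^{1/3}/(864\ln n)\rfloor$, so again $144C^2\le\Delta\le m/24$ for large $c$. We have
$$d\,e^{-m/(72\Delta)}\le d\,n^{-3d}\le n^{-(d+1)}.$$
Moreover, $m/\Delta^2=O(d^3\ln^2n/n)$ and $1/m\le4^d/n$. For large $c$, these estimates give $\eta\le2/L$. ∎

**Corollary 16.** *Let $\lambda\ge n$. Every reduction that makes at most $2^{\lambda/4}$ oracle calls has loss*

1. *$\Omega(n^{d+1}/\log^{2d}n)$ for every constant depth $d\ge1$;*
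2. *$n^{\Omega(d)}$ for depth $d\le n^{1/2-\gamma}$, for every fixed $\gamma>0$;*
3. *$2^{\Omega(\sqrt n)}$ when the depth is unrestricted.*

*In particular, polynomial loss is possible if and only if the depth is bounded.*

**Proof.** For large $n$ we have $L\le2^{n/4}$. Hence $N2^{-\lambda/2}\le1/L$, and the loss is $\Omega(L)$. The first term of $L$ gives (1), and the second gives (2). For (3), take $d=\lfloor\sqrt n/c\rfloor$. For the last statement, apply (2) with depth $\min\{d,\lfloor n^{1/4}\rfloor\}$, and use [Pan07] for the converse. ∎

## 5 A Counterexample in the Standard Model

The adversary of Section 4 is inefficient. In this section, we place its test in an obfuscated program and replace its random choices by hash values. Since iO applies only to programs that agree on every input, the bad events must become impossible. Theorem 5 achieves this if each random choice has at most one bad value and that value is efficiently computable. We obtain an inspection pattern with this property from Reed–Solomon codes.

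Let $q$ be a prime with $6\ell\le q\le12\ell$. Put $X=\mathbb F_q^3$, $Y=\mathbb F_q^4$, $\Delta=q$ and $\Omega=\{0,1\}^\ell$. For a seed $\omega$, let $p_\omega$ be the polynomial over $\mathbb F_q$ of degree less than $\ell$ whose coefficients are the bits of $\omega$. Define
$$
\begin{aligned}
B_{(j,\alpha,i,\beta)}&=\{(i,\beta,i'):i'\in\mathbb F_q\},\\
Z_\omega&=\{(j,\alpha,i):\alpha\ne p_\omega(j)\},\\
\sigma_\omega(j,\alpha,i)&=(j,\alpha,i,p_\omega(i)).
\end{aligned}
$$
The block of $\sigma_\omega(j,\alpha,i)$ consists of the points $(i,p_\omega(i),i')$, so it avoids $Z_\omega$. For $D\subseteq X$, let $I(D)$ be the set of first coordinates of points of $D$.

**Lemma 17.** *This pattern has the following properties.*

1. *If $|I(D)|\ge\ell$, then at most one seed $\omega$ satisfies $Z_\omega\cap D=\emptyset$. It can be found in polynomial time when it exists.*
2. *If $|I(D_r)|<\ell$ for all $r$, then $(3/q)^d\,W_{P^*}(v)\le2^{-d}$ for every $v\in V_d$.*

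**Proof.** (1) If $Z_\omega\cap D=\emptyset$, then $p_\omega(j)=\alpha$ for every $(j,\alpha,i)\in D$. This prescribes $p_\omega$ at $\ell$ or more points, and interpolation gives the only candidate.

(2) We show by induction on $r$ that every vertex of $V_r$ has fewer than $\ell$ weak parents. This holds for $r=1$. Assume it for $r$, and consider $w_r(j,\alpha,i)$ with $i\notin I(D_r)$. Its block avoids $D_r$, so none of its incoming edges is in $P^*$. It has fewer than $\ell\le q/3$ weak parents, so it is not weak. The parents of a vertex of $V_{r+1}$ are the vertices $w_r(j,\alpha,i)$ for one pair $(j,\alpha)$ and all $i$. At most $|I(D_r)|<\ell$ of them are weak, which completes the induction.

Counting paths backwards from $v$ gives $W_{P^*}(v)\le\ell^{d-1}$. The bound follows because $3\ell/q\le1/2$. ∎

**Theorem 18.** *Assume LWE and iO for all polynomial-size circuits. For every $\gamma>0$ there is an IND-CCA secure public-key encryption scheme with public parameters against which a polynomial-time GSD adversary, of depth $\lceil\lambda^\gamma\rceil+1$, computes the key of its challenge vertex with probability $1-\mathrm{negl}(\lambda)$ before making the challenge query.*

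**Proof.** Put $d=\ell=\lceil\lambda^\gamma\rceil$, and consider transcripts of $d$ unmodified rounds with the pattern above. Let $T_r$ be the part of a transcript $T$ recorded before $\omega_r$ is chosen. We encode $T_1,\dots,T_d$ and $T$ as strings of one common length, with a tag that identifies which of these $d+1$ kinds a string is. Write $v_T=w_d(0,0,0)$.

*The scheme.* Let $(\mathsf{Gen}_0,\mathsf{Enc}_0,\mathsf{Dec}_0)$ be a perfectly correct IND-CCA public-key scheme for $\lambda$-bit messages. Let $G:\{0,1\}^\lambda\to\{0,1\}^{2\lambda}$ be a pseudorandom generator. Let $\Phi$ be a puncturable pseudorandom function from $2\lambda$-bit strings to coins for $\mathsf{Gen}_0$. The setup algorithm samples $K$ and $hk\leftarrow\mathsf{HGen}(1^\lambda)$. Define
$$(ek_\nu,dk_\nu)=\mathsf{Gen}_0(1^\lambda;\Phi_K(\nu)),\qquad\mathsf{name}=G,\qquad\mathsf{read}(\nu,\cdot)=\mathsf{Dec}_0(dk_\nu,\cdot).$$
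The public parameters are $hk$ and obfuscations of the following three programs, each padded to accommodate its replacement below.

- $\mathsf{Pub}(\nu)$ outputs $ek_\nu$.
- $\mathsf{Sec}(k)$ outputs $dk_{G(k)}$.
- $\mathsf{Test}(T)$ reads $h_{hk}(T)$ as an integer and puts $\theta=2^{-\ell}h_{hk}(T)\in[0,1)$. It checks that $\omega_r=h_{hk}(T_r)$ for all $r$, that $T$ is $P$-consistent, and that $\Lambda_P(v_T)>\theta$. If all three checks pass, it outputs $dk_{\nu(v_T)}$. Otherwise it outputs $\bot$.

The potentials are multiples of $q^{-d}$, so $\mathsf{Test}$ computes them exactly in polynomial size.

A secret key is a uniform $k\in\{0,1\}^\lambda$, and its public key is $\nu=G(k)$. An encryption of $x$ is $(\nu,\mathsf{Enc}_0(\mathsf{Pub}(\nu),x))$. Decryption rejects unless the first component is $G(k)$, and otherwise decrypts the body with $\mathsf{Sec}(k)$. The scheme is perfectly correct.

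*The attack.* The adversary plays the $d$ rounds with seeds $\omega_r=h_{hk}(T_r)$. Against the honest challenger, $P=\emptyset$. The names are distinct except with negligible probability, since they are polynomially many independent outputs of $G$. The transcript is then consistent and $\Lambda_P(v_T)=1>\theta$, so $\mathsf{Test}(T)$ returns $dk_{\nu(v_T)}$.

The adversary now asks $\mathsf{encrypt}(v_T,z')$ for a new vertex $z'$, decrypts the answer to obtain $k_{z'}$, and challenges $z'$. The vertex $v_T$ is kept, and no vertex of $V_d$ is opened. Hence $z'$ is a sink with no corrupted ancestor. The key graph is acyclic, has $O(\ell^5)$ vertices, and has depth $d+1$.

*Security.* We pass through five games.

**Game 0** is the IND-CCA game with public key $\nu^*=G(k^*)$. Decryption queries can be answered directly with $dk_{\nu^*}$, so $k^*$ is used only to compute $\nu^*$.

**Game 1** chooses $\nu^*$ uniformly from $\{0,1\}^{2\lambda}$. It is indistinguishable from Game 0 by the security of $G$. Except with probability $2^{-\lambda}$, the string $\nu^*$ is now outside the image of $G$.

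**Game 2** samples $hk\leftarrow\mathsf{HGen}^*(1^\lambda,f)$, where the circuit $f$ contains $\nu^*$ and $K\{\nu^*\}$ and acts as follows.

- On an input of kind $T_r$, it computes $D_r$. If $|I(D_r)|\ge\ell$ and some seed $\omega$ satisfies $Z_\omega\cap D_r=\emptyset$, it outputs that seed. Otherwise it outputs zero.
- On a complete transcript $T$, it outputs $\lceil2^\ell\Lambda_{P^*}(v_T)\rceil\bmod2^\ell$.

It outputs zero on malformed inputs. Transcripts list their seeds explicitly, so $f$ evaluates neither the hash function nor any obfuscated program. By Lemma 17(1), its size is a polynomial that can be fixed before the hash family is chosen. Games 1 and 2 are indistinguishable by Theorem 5(1).

**Game 3** obfuscates programs that contain $K\{\nu^*\}$ in place of $K$. The program $\mathsf{Pub}^*$ has the answer $ek_{\nu^*}$ hardwired. The program $\mathsf{Test}^*$ uses $P^*$ in place of $P$. Both $\mathsf{Sec}^*$ and $\mathsf{Test}^*$ output $\bot$ if they would otherwise have to output $dk_{\nu^*}$.

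**Claim 19.** *If $\nu^*$ is outside the image of $G$ and $h_{hk}(x)\ne f(x)$ for every $x$, then each new program is equivalent to the one it replaces.*

**Proof.** This is immediate for $\mathsf{Pub}$ and $\mathsf{Sec}$. Fix an input $T$ of $\mathsf{Test}$. No key has name $\nu^*$, so $T$ does not expose $\nu^*$. Both versions make the same checks on the seeds, and their consistency checks agree by Lemma 10. We may assume that these checks pass.

Then $Z_{\omega_r}\cap D_r=\emptyset$ for every $r$. If $|I(D_r)|\ge\ell$, Lemma 17(1) would give $f(T_r)=\omega_r=h_{hk}(T_r)$, which is excluded. Hence Lemmas 10 and 17(2) give
$$\Lambda_{P^*}(v_T)\le\Lambda_P(v_T)\le\Lambda_{P^*}(v_T)+2^{-\ell}.$$
If the two comparisons with $\theta$ had different outcomes, we would have
$$2^\ell\Lambda_{P^*}(v_T)\le h_{hk}(T)<2^\ell\Lambda_{P^*}(v_T)+1.$$
This says that $h_{hk}(T)=f(T)$, which is also excluded.

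Finally, suppose that both comparisons succeed, so that $\Lambda_P(v_T)>0$. Some edge entering $v_T$ is then outside $P$, and its plaintext is a key with name $\nu(v_T)$. Therefore $\nu(v_T)\ne\nu^*$, and both programs output $dk_{\nu(v_T)}$. ∎

By Theorem 5(2), the hypotheses of the claim hold except with negligible probability. Games 2 and 3 are therefore indistinguishable by three applications of iO security.

**Game 4** generates $(ek_{\nu^*},dk_{\nu^*})$ with uniform coins in place of $\Phi_K(\nu^*)$. Everything else in Game 3 depends on $K$ only through $K\{\nu^*\}$, so the two games are indistinguishable by the security of $\Phi$.

In Game 4, the key $dk_{\nu^*}$ is used only to answer decryption queries. An IND-CCA attacker on the base scheme can simulate this game by using its own public key as $ek_{\nu^*}$. It forwards the challenge messages and the bodies of decryption queries named $\nu^*$, and it rejects the other decryption queries. A query named $\nu^*$ that differs from the challenge ciphertext has a different body, so every forwarded query is allowed. The advantage in Game 4 is thus negligible, and so is the advantage in Game 0. ∎

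## 6 Discussion & Open Problems

For black-box reductions, the depth of the key graph determines whether adaptive security follows from IND-CPA security with polynomial loss. At constant depth, rewinding improves Panjwani's reduction by at most a polylogarithmic factor. At depth $\lambda^\gamma$, under iO and LWE, the implication is false for schemes with public parameters, even with chosen-ciphertext security. Our scheme is contrived and gives no attack on a deployed one.

The following questions remain.

- Is there a counterexample in the standard model without public parameters? Theorem 15 does not need them, but Theorem 18 does.
- Our lower bound for unrestricted depth is $2^{\Omega(\sqrt n)}$. Is there a rewinding reduction with loss $2^{\tilde O(\sqrt n)}$?
- Our towers have $\Delta^d$ paths from the sources to the challenge. Does rewinding give polynomial loss whenever the number of such paths is polynomial, and in particular for all trees?
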